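\documentclass[reqno,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P^1(\mathbb C)}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\spec}{\operatorname{sp}}

\begin{document}
\title{On the Pak--Yeliussizov conjecture for convergent series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pak and Yeliussizov conjectured that if $A(x)=\sum a_nx^n$ and $E(z)=\sum a_nz^n/n!$ both satisfy algebraic differential equations, then both satisfy linear ones. The evidence obtained from difference Galois theory concerns divergent series $A$. We prove the conjecture for three classes of convergent series: multivalued meromorphic functions with finitely many singularities of moderate growth (among them all quotients of $G$-functions), meromorphic functions in the plane with infinitely many poles, and general Dirichlet series (among them all holomorphic modular forms). No differential equation for $A$ is needed. We also show that the conjecture becomes false if $n!$ is replaced with $\Gamma(n+\alpha)$, $\alpha\in\frac12+\Z$. For Dirichlet series these are the only exceptional values of $\alpha$; they are the zeros of a Stokes constant of Bessel's equation. The conjecture in full generality is not settled here.
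\end{abstract}

\section{Introduction}

Generating functions are commonly classified by the differential equations they satisfy.

\begin{defi}
A power series or a holomorphic function $f(z)$ is
\begin{enumerate}
\item[$(i)$] D-finite if it satisfies a non-zero linear differential equation over $\C(z)$;
\item[$(ii)$] D-algebraic if $P(f,f',\ldots,f^{(r)})=0$ for some non-zero $P\in\C[Y_0,\ldots,Y_r]$;
\item[$(iii)$] hypertranscendental if it is not D-algebraic.
\end{enumerate}
\end{defi}

We abbreviate $P(f,f',\ldots,f^{(r)})$ to $P(f)$. Condition $(ii)$ means that $\C(f,f',\ldots)$ has finite transcendence degree, so allowing coefficients in $\C(z)$ changes nothing. D-algebraicity is preserved by sums, products, derivatives, primitives and composition.

To a sequence $(a_n)_{n\ge0}$ of complex numbers we attach the series
$$
A(x)=\sum_{n=0}^\infty a_nx^n,\qquad E(z)=\sum_{n=0}^\infty \frac{a_n}{n!}z^n .
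$$
Each of them is D-finite exactly when $(a_n)$ satisfies a linear recurrence with polynomial coefficients. This correspondence is the one which links Siegel's $G$-functions to his $E$-functions. It does not extend to non-linear equations: for the Bell numbers $E(z)=\exp(e^z-1)$ is D-algebraic, whereas Klazar \cite{klazar} proved that $A$ is hypertranscendental. The following statement appears in \cite[Open Problem 2.4]{pak} and \cite[Conjecture 1]{bdr}, for sequences of rational numbers.

\begin{conj}[Pak--Yeliussizov]
If $A$ and $E$ are both D-algebraic, then they are D-finite.
\end{conj}

Bostan, Di Vizio and Raschel \cite{bdr} confirmed it for many relatives of the Bell numbers, for which $A$ satisfies a linear difference equation; see also Adamczewski, Dreyfus and Hardouin \cite{adh}. The conclusion in \cite{bdr} is that $A$ is differentially transcendental over the field of convergent Laurent series, which is possible only if $A$ diverges.

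We deal here with the opposite situation. \emph{From now on $A$ has a positive radius of convergence}, so that $E$ is an entire function of exponential type.

\begin{defi}\label{deftame}
The series $A$ is tame if there is a finite set $\Sigma\subset\PP$ such that
\begin{enumerate}
\item[$(i)$] $A$ can be continued meromorphically along every path in $\PP\setminus\Sigma$;
\item[$(ii)$] for every $\xi\in\Sigma$, every branch of $A$ is $O(|x-\xi|^{-N})$ as $x\to\xi$ in any sector of finite opening. The integer $N$ may depend on the branch and on the sector, and $x-\xi$ stands for $1/x$ if $\xi=\infty$.
\end{enumerate}
\end{defi}

The branches of a tame series are allowed to span a space of infinite dimension. Our main result is the following.

\begin{theo}\label{thmain}
\begin{enumerate}
\item[$(i)$] If $A$ is tame and $E$ is D-algebraic, then $A$ and $E$ are D-finite.
\item[$(ii)$] If $A$ extends to a meromorphic function on $\C$ with infinitely many poles, then $E$ is hypertranscendental.
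\item[$(iii)$] Assume that
\begin{equation}\label{eqdir}
A(x)=\sum_{m=1}^\infty c_me^{-\lambda_mx},\qquad c_m\ne0,\qquad \sum_{m=1}^\infty|c_m|e^{\delta\lambda_m}<\infty,
\end{equation}
where $\delta>0$ and the real numbers $\lambda_1<\lambda_2<\cdots$ tend to $+\infty$. Then $E$ is hypertranscendental.
\end{enumerate}
In particular, the Pak--Yeliussizov conjecture holds for these three classes of series.
\end{theo}

One might expect the exact form of the factor $n!$ to be irrelevant. Indeed, for $\alpha\in\C$ the series
$$
E_\alpha(z):=\sum_{n=0}^\infty\frac{a_n}{\Gamma(n+\alpha)}z^n
$$
is D-finite if and only if $E=E_1$ is. This expectation is wrong.

\begin{theo}\label{thhalf}
There is a sequence of rational numbers such that $A$ is D-algebraic and not D-finite, and $E_\alpha$ is D-algebraic for every $\alpha\in\frac12+\Z$.
\end{theo}

Thus the conjecture fails for sequences indexed by half-integers, and any proof of it has to distinguish $\Gamma(n+1)$ from $\Gamma(n+\frac12)$.

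\medskip

In \S\ref{seccomments} we give examples and describe the cases we cannot treat. Two general lemmas are proved in \S\ref{seclemmas}. The three parts of Theorem~\ref{thmain} occupy \S\ref{sectame}, \S\ref{secmero} and \S\ref{secdir} respectively, and Theorem~\ref{thhalf} is proved in \S\ref{sechalf}.

Parts $(i)$ and $(iii)$ rest on one principle. We split a solution of $P=0$ into exponential components in a sector of opening greater than $\pi$, and rescale these components to obtain new solutions. Doing this in several sectors in turn produces more parameters than the order of $P$ allows. The splitting by Hankel contours and its uniqueness were used for $E$-functions by Fischler and Rivoal \cite{fr1,fr2}, who compare such expansions on the two sides of a polynomial identity. We have no linear equation at our disposal, so we prove the versions we need. The rescalings form Ramis' exponential torus (see \cite{vdps}), and the idea that this torus and the Stokes phenomenon act on solutions of non-linear equations belongs to \'Ecalle's theory \cite{ecalle}.

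\section{Comments on Theorem \ref{thmain}}\label{seccomments}

\subsection{Examples}

A non-zero solution of a Fuchsian equation with real exponents is equivalent to some $c(x-\xi)^a\log(x-\xi)^k$, $c\neq0$, as $x\to\xi$ in a sector of finite opening. Hence any power series which is a quotient of two such solutions is tame. By the theorem of Andr\'e, Chudnovsky and Katz \cite[\S3]{andre}, the minimal equation of a $G$-function is Fuchsian with rational exponents, so that $(i)$ covers all quotients of $G$-functions. For instance, if $a_n$ counts the walks on $\Z^2$ which first return to the origin at time $2n$, then
$$
A(x)=1-\bigg(\sum_{n=0}^\infty\binom{2n}{n}^2x^n\bigg)^{-1}.
$$
This series is not D-finite, because $1-A(x)$ behaves like the inverse of a logarithm at $1/16$. Therefore $E$ is hypertranscendental. Other tame D-algebraic series are the tree function $\sum_{n\geq1} n^{n-1}x^n/n!$, with $\Sigma=\{0,1/e,\infty\}$, and the elliptic nome as a function of the square of the modulus, with $\Sigma=\{0,1,\infty\}$.

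Part $(ii)$ applies to $x/(e^x-1)$, to $\tan x+\sec x$, and to the non-constant elliptic functions and first Painlev\'e transcendents which are regular at $0$. In particular $\sum B_nz^n/n!^2$ is hypertranscendental, where the $B_n$ are the Bernoulli numbers.

Part $(iii)$, applied to $\exp(e^{-x}-1)$, gives the same conclusion for the Bell numbers. It also applies to $f(\tau+ix)$, where $f$ is a non-constant holomorphic modular form and $\operatorname{Im}\tau>0$. Such a series is D-algebraic and has a natural boundary.

\subsection{The cases which are not covered}

Theorem~\ref{thmain} falls short of the conjecture, even for convergent series. It says nothing about a general entire function $A$, about infinitely many branch points, or about a general natural boundary. The last case is delicate, since the series of Theorem~\ref{thhalf} is of that kind. The hypothesis on the poles in $(ii)$ cannot simply be dropped either: the function $\phi$ of \S\ref{sechalf} is a power series in $u^4$, and $E(z)=\phi(z^{1/4})$ is D-algebraic, not D-finite, and of order $1/2$, so that $A$ is entire. For entire $A$, a proof of the conjecture must therefore use the differential equation of $A$.

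\section{Large sectors and families of solutions}\label{seclemmas}

\subsection{Exponential decompositions}

Let $\LL$ be the Riemann surface of the logarithm. By a \emph{large sector bisected by} $\theta\in\R$ we mean a set
$$
\big\{z\in\LL:\ |z|\ge R,\ |\arg z-\theta|\le \pi/2+\varepsilon\big\},\qquad R>0,\quad 0<\varepsilon<\pi/2 .
$$
A holomorphic function on such a set is \emph{moderate} if it is $O(|z|^N)$ for some $N\geq0$. Its derivatives are then moderate on a slightly smaller large sector.

\begin{lem}\label{lemPL}
\begin{enumerate}
\item[$(a)$] Let $w$ be moderate on a large sector, and $O(e^{-c|z|})$ with $c>0$ on a subsector of positive opening. Then $w=0$.
\item[$(b)$] If a finite sum $\sum_\rho e^{\rho z}w_\rho(z)$ vanishes on a large sector, where the $\rho\in\C$ are distinct and the $w_\rho$ are moderate, then all the $w_\rho$ vanish.
\end{enumerate}
\end{lem}

\begin{proof}
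This is a classical Phragm\'en--Lindel\"of argument. For $(a)$ we may assume $\theta=0$. Let $b=1+2\varepsilon/\pi$. For $z_0>0$ large enough, the function $v(\zeta)=(1+\zeta)^{-2N}w(z_0+\zeta^b)$ is defined and bounded for $\operatorname{Re}\zeta\ge0$; say $|v|\le1$. For large $R'$ we have $\log|v|\le-c_1R'^b$ on an arc of the circle $|\zeta|=R'$ whose angles do not depend on $R'$. In the half-disc of radius $R'$, the harmonic measure of this arc at a fixed point $\zeta$ is at least $c_2/R'$, with $c_2>0$. Hence $\log|v(\zeta)|\le-c_1c_2R'^{\,b-1}$, and we let $R'\to\infty$.

For $(b)$, discard the terms with $w_\rho=0$ and assume that some remain. On a suitable subsector, one exponent $\rho$ satisfies $\operatorname{Re}((\rho-\rho')z)\ge c|z|$ for all the others. Then $(a)$ gives $w_\rho=0$, a contradiction.
\end{proof}

\subsection{The number of parameters in a family of solutions}

\begin{lem}\label{lemdim}
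Let $P\in\C[Y_0,\ldots,Y_r]$ be non-zero. Let $u(t,z)$ be holomorphic on $\C^k\times\LL$, with $P(u(t,\cdot))=0$ for all $t$. Then, for every $t$, the functions $\frac{\partial u}{\partial t_j}(t,\cdot)$ span a space of dimension at most $r$.
\end{lem}

\begin{proof}
If $r+1$ of these functions are linearly independent, their Wronskian is non-zero at some $z_0$. This number is a maximal minor of the Jacobian matrix of the map
$$
t\mapsto\big(u(t,z_0),\partial_zu(t,z_0),\ldots,\partial_z^ru(t,z_0)\big).
$$
The image of this map thus contains a non-empty open subset of $\C^{r+1}$. Since $P$ vanishes on the image, this is impossible.
\end{proof}

\section{Tame series: proof of Theorem \ref{thmain} $(i)$}\label{sectame}

In this section $A$ is tame and non-zero. For a function $u$ on $\LL$ we set $Mu(z)=u(e^{2i\pi}z)$.

\subsection{A space of Laplace integrals}

\begin{prop}\label{propV}
There exist a dense set $\Theta\subset\R$ with $\Theta+2\pi=\Theta$, and a vector space $\V$ of holomorphic functions on $\LL$, with the following properties.
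\begin{enumerate}
\item[$(a)$] We have $E\in\V$ and $M\V=\V$.
\item[$(b)$] Every $u\in\V$ grows at most polynomially in $1/|z|$ as $z\to0$ with $\arg z$ bounded.
\item[$(c)$] For $\theta\in\Theta$, every $u\in\V$ is a finite sum $\sum_{\rho\in\C}u_\rho$, where $u_\rho\in\V$ and $e^{-\rho z}u_\rho$ is moderate on a large sector bisected by $\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
The function $g(s)=s^{-1}A(1/s)$ has the properties of Definition~\ref{deftame} with respect to $S\cup\{\infty\}$, for some finite set $S\subset\C$. Note that, in a sector of finite opening at a point of $S\cup\{\infty\}$, a given branch has no pole near the vertex. Let $S'$ be the countable set consisting of $S$ and of the poles of all the branches of $g$. Let $\Theta$ be the set of $\theta$ such that no line of direction $e^{-i\theta}$ contains two points of $S'$. Its complement is countable.

For $\theta\in\R$, we call \emph{$\theta$-integral} a function of the form
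$$
\int_\gamma e^{sz}h(s)\,ds,\qquad|\arg z-\theta|<\pi/2 .
$$
Here $\gamma$ is a path in $\C\setminus S$ whose two ends are half-lines going to infinity in the direction $-e^{-i\theta}$, and $h$ is a branch of $g$, continued along $\gamma$ and without poles on $\gamma$. We can turn both ends through any given angle by inserting circular arcs. If their radius is large enough, no pole is met and $h$ has polynomial growth in the region swept out. By Cauchy's theorem, a $\theta$-integral therefore extends holomorphically to $\LL$, and its extension is a $\theta'$-integral for every $\theta'$.

Let $\V$ be spanned by these extensions and by the functions $p(z)e^{\mu z}$, with $p\in\C[z]$ and $\mu\in S'$. Taking $\theta'=\theta\pm2\pi$ gives $M\V=\V$. We have $E(z)=\frac1{2i\pi}\oint e^{sz}g(s)\,ds$ over a large circle, to which we can attach a half-line travelled in both directions. This proves $(a)$. Property $(b)$ follows from the polynomial growth of $h$ at the ends of $\gamma$, by bounding a $\theta$-integral for $|\arg z-\theta|\le\pi/4$.

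Now let $\theta\in\Theta$. For $\rho\in S$, let $\gamma_\rho$ be the Hankel contour which comes from infinity along $\rho-e^{-i\theta}\R_+$, turns once around $\rho$ on a small circle, and goes back along the same half-line. These contours generate the fundamental group of $\C\setminus S$, based at infinity in the direction $-e^{-i\theta}$. Thus $\gamma$ can be deformed into a finite concatenation of contours $\gamma_\rho^{\pm1}$, and only finitely many poles are crossed. Hence a $\theta$-integral is a finite sum of residues $p(z)e^{\mu z}$ and of terms $\pm\int_{\gamma_\rho}e^{sz}h(s)\,ds$, for various branches $h$. All these summands lie in $\V$.

In the last integral, $h$ has no pole on the half-line because $\theta\in\Theta$, and it has only finitely many poles in a sector of finite opening with vertex $\rho$. We may therefore turn $\gamma_\rho$ slightly to either side and, for large $|z|$, give its circle the radius $1/|z|$. The growth of $h$ at $\rho$ and at $\infty$ then shows that $\int_{\gamma_\rho}e^{(s-\rho)z}h(s)\,ds$ is moderate on a large sector bisected by $\theta$. This proves $(c)$.
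\end{proof}

By Lemma~\ref{lemPL} $(b)$, the decomposition in $(c)$ is unique. For $\theta\in\Theta$ and $t\in\C$ we can thus define endomorphisms of $\V$ by
$$
D_\theta u=\sum_\rho\rho\,u_\rho,\qquad T_\theta(t)u=\sum_\rho e^{\rho t}u_\rho .
$$
Uniqueness also gives $D_\theta M=MD_{\theta+2\pi}$.

\subsection{A stable subspace of finite dimension}

We now assume that $P(E)=0$ for some non-zero $P\in\C[Y_0,\ldots,Y_r]$.

\begin{prop}\label{propfinite}
Let $V$ be the smallest subspace of $\V$ which contains $E$ and is stable under every $D_\theta$, $\theta\in\Theta$. Then $V$ has finite dimension and $MV=V$.
\end{prop}

\begin{proof}
Let $u\in\V$ and $\theta\in\Theta$. We substitute $u=\sum u_\rho$ in $P$, and group the products according to the sum $\Omega$ of the exponents of their factors. This yields finite sums
$$
P(u)=\sum_\Omega e^{\Omega z}R_\Omega(z),\qquad P(T_\theta(t)u)=\sum_\Omega e^{\Omega t}e^{\Omega z}R_\Omega(z),
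$$
with the same moderate functions $R_\Omega$. By Lemma~\ref{lemPL} $(b)$, $P(u)=0$ implies $P(T_\theta(t)u)=0$.

For $\theta_1,\ldots,\theta_k\in\Theta$, it follows that
$$
\Phi(t_1,\ldots,t_k)=T_{\theta_k}(t_k)\cdots T_{\theta_1}(t_1)E
$$
is a holomorphic family of solutions of $P=0$. It is a finite sum of vectors of $\V$ multiplied by exponentials $e^{\rho_1t_1+\cdots+\rho_kt_k}$. Hence its image spans a space $V_\Phi$ of finite dimension, which contains $E=\Phi(0)$. By Lemma~\ref{lemdim}, the rank of $d\Phi$ is everywhere at most $r$. We choose $k$ and the $\theta_j$ so that its generic rank is as large as possible.

Let $t\in\C^k$ be a point where this rank is attained, and let $\theta\in\Theta$. The family $(t,t')\mapsto T_\theta(t')\Phi(t)$ cannot have a larger rank at $(t,0)$. Its derivative with respect to $t'$ at this point is $D_\theta\Phi(t)$, which therefore lies in the image of $d\Phi(t)$, hence in $V_\Phi$. Such points $t$ are dense, so that the corresponding $\Phi(t)$ span $V_\Phi$. Thus $D_\theta V_\Phi\subset V_\Phi$ for all $\theta\in\Theta$, and $V\subset V_\Phi$.

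Finally, $M$ fixes $E$, and conjugation by $M$ permutes the $D_\theta$. Hence $MV=V$.
\end{proof}

\subsection{The linear differential equation}

Let $u_1,\ldots,u_k$ be a basis of $V$. For $0\le j\le k$, let $W_j$ be the determinant obtained by deleting the derivatives of order $j$ from the matrix $(u_i^{(\ell)})_{1\le i\le k,\,0\le\ell\le k}$. The Wronskian $W_k$ is non-zero. Since $E\in V$, we have
\begin{equation}\label{eqlin}
\sum_{j=0}^k(-1)^jW_jE^{(j)}=0 .
\end{equation}

Let $\theta\in\Theta$. The operator $D_\theta$ is diagonalizable on $V$; let $\Omega_\theta$ be its trace. Computing the $W_j$ in a basis of eigenvectors, we see that all the functions $e^{-\Omega_\theta z}W_j$ are moderate on a large sector bisected by $\theta$.

Assume that $\Omega_\theta\ne\Omega_{\theta'}$ for some $\theta,\theta'\in\Theta$ with $|\theta-\theta'|<\pi$. The two sectors overlap, and one of the functions $e^{-\Omega_\theta z}W_k$ and $e^{-\Omega_{\theta'}z}W_k$ is exponentially small on a subsector of their intersection. This contradicts Lemma~\ref{lemPL} $(a)$. Since $\Theta$ is dense, $\Omega_\theta$ is thus a constant $\Omega$.

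Choose $\beta\in\C$ such that $e^{2i\pi\beta}$ is the determinant of $M$ on $V$. The functions $z^{-\beta}e^{-\Omega z}W_j$ are single-valued on $\C^*$. They have polynomial growth at $\infty$ by the above, and at $0$ by Proposition~\ref{propV} $(b)$ and Cauchy's estimates. Hence they are Laurent polynomials, and \eqref{eqlin} shows that $E$ is D-finite. So is $A$, which proves Theorem~\ref{thmain} $(i)$.

\section{Meromorphic functions: proof of Theorem \ref{thmain} $(ii)$}\label{secmero}

\subsection{Entire functions with a countable spectrum}

For an entire function $u$ of exponential type, let $\widehat u(s)=\sum_{n\geq0} u^{(n)}(0)s^{-n-1}$. We consider the set $\mathcal R$ of those $u$ for which $\widehat u$ extends to a single-valued holomorphic function outside a countable compact subset of $\C$. The complement of such a set is connected, so these extensions are compatible and there is a smallest such set, which we denote by $\spec(u)$. For instance $\spec(0)=\emptyset$, and $\spec(p(z)e^{\mu z})=\{\mu\}$ if $p$ is a non-zero polynomial.

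The set $\mathcal R$ is a differential ring, and
\begin{equation}\label{eqspec}
\spec(u+v)\subset\spec(u)\cup\spec(v),\qquad\spec(u')\subset\spec(u),\qquad\spec(uv)\subset\spec(u)+\spec(v).
\end{equation}
The first two inclusions are clear. The third one is Hurwitz's classical theorem on the addition of singularities. Indeed, if $\Gamma_1$ and $\Gamma_2$ are cycles surrounding $\spec(u)$ and $\spec(v)$ within distance $\varepsilon$, then for large $s$
$$
\widehat{uv}(s)=\frac1{(2i\pi)^2}\int_{\Gamma_1}\int_{\Gamma_2}\frac{\widehat u(s_1)\widehat v(s_2)}{s-s_1-s_2}\,ds_2\,ds_1 .
$$
At distance greater than $2\varepsilon$ from $\spec(u)+\spec(v)$, the right-hand side is holomorphic and does not change when the cycles are shrunk.

Let $\mathcal C$ be the set of $u\in\mathcal R$ such that $\widehat u$ is meromorphic on $\C^*$ and has infinitely many poles there. These poles accumulate only at $0$. The polar part at a pole $\mu$ is $\widehat{e_\mu}$, where $e_\mu=p_\mu(z)e^{\mu z}$ for some non-zero polynomial $p_\mu$. For every $\varepsilon>0$ we can write
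\begin{equation}\label{eqcut}
u=w+v,\qquad w=\sum_{|\mu|>\varepsilon}e_\mu,\qquad v\in\mathcal C,\qquad\spec(v)\subset\{|s|\le\varepsilon\},
\end{equation}
where the sum is finite.

\subsection{The spectrum of a differential polynomial}

\begin{prop}\label{propspec}
Let $F\subset\C$ be finite, and let $P=\sum_{\Omega'\in F}e^{\Omega'z}P_{\Omega'}$, where the $P_{\Omega'}\in\C[z][Y_0,\ldots,Y_r]$ have total degree at most $d$ in the $Y_j$. Let $\Omega\in F$ be such that $P_\Omega$ is non-zero of degree $d$. Then $\Omega\in\spec(P(u))$ for every $u\in\mathcal C$.
\end{prop}

\begin{proof}
We argue by induction on $d$, the case $d=0$ being clear. Let $d\ge1$ and $u\in\mathcal C$. Denote by $H$ and $H_\Omega$ the homogeneous parts of degree $d$ of $P$ and $P_\Omega$. For a function $f$, let $\partial_f=\sum_jf^{(j)}\partial/\partial Y_j$.

The condition $\partial_fH_\Omega=0$, as a polynomial in the $Y_j$, is a system of linear differential equations for $f$, and at least one of them is non-zero. As the $e_\mu$ are linearly independent, only finitely many of them satisfy it. Hence every pole $\mu$ of $\widehat u$ close enough to $0$ has the following properties:
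\begin{enumerate}
\item[$(1)$] $\partial_{e_\mu}H_\Omega\ne0$;
\item[$(2)$] $\Omega+\mu\notin F$;
\item[$(3)$] $\Omega-\Omega'+\mu$ is not a pole of $\widehat u$, for any $\Omega'\in F\setminus\{\Omega\}$.
\end{enumerate}
Property $(3)$ holds because the poles do not accumulate at $\Omega-\Omega'\neq0$.

Fix such a $\mu$. Choose $0<\varepsilon<|\mu|$ such that $d\varepsilon$ is less than the distance from $\Omega+\mu$ to $F$, and write $u=w+v$ as in \eqref{eqcut}. By Taylor's formula,
$$
P(u)=H(v)+Q(v),
$$
where $Q$ has the same form as $P$ and degree at most $d-1$. Its part of degree $d-1$ is the sum of $\partial_wH$ and of the part of degree $d-1$ of $P$. By $(2)$ and $(3)$, the component of this sum which involves $e^{(\Omega+\mu)z}$ is $e^{\Omega z}\partial_{e_\mu}H_\Omega$, and it is non-zero by $(1)$. The induction hypothesis, applied to $Q$ and $v$, gives $\Omega+\mu\in\spec(Q(v))$.

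By \eqref{eqspec}, the set $\spec(H(v))$ lies within distance $d\varepsilon$ of $F$, so it does not contain $\Omega+\mu$. Therefore $\Omega+\mu\in\spec(P(u))$. This set is closed, and we conclude by letting $\mu\to0$.
\end{proof}

Under the hypothesis of Theorem~\ref{thmain} $(ii)$, we have $E\in\mathcal C$ because $\widehat E(s)=s^{-1}A(1/s)$. For any non-zero $P\in\C[Y_0,\ldots,Y_r]$, Proposition~\ref{propspec} gives $0\in\spec(P(E))$. Hence $P(E)\ne0$, as required.

\section{Dirichlet series: proof of Theorem \ref{thmain} $(iii)$}\label{secdir}

Theorem~\ref{thmain} $(iii)$ is the case $\alpha=1$ of the next result.

\begin{theo}\label{thdir}
If $A$ is of the form \eqref{eqdir} and $\alpha\in\C\setminus(\frac12+\Z)$, then $E_\alpha$ is hypertranscendental.
\end{theo}

Each term of \eqref{eqdir} contributes a D-finite function to $E_\alpha$. We may thus remove finitely many terms and assume that $\lambda_1\ge1$. We set $\omega_m=\sqrt{\lambda_m}$ and $\nu=\alpha-1$.

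\subsection{Series of Hankel functions}

Let $\chi=\pi\nu/2+\pi/4$, and normalize Hankel's functions on $\LL$ by
$$
H^+(z)=e^{i\chi}\sqrt{\pi z/2}\,H_\nu^{(1)}(z),\qquad H^-(z)=e^{-i\chi}\sqrt{\pi z/2}\,H_\nu^{(2)}(z).
$$
Then $\sqrt{2\pi z}\,J_\nu(z)=e^{-i\chi}H^+(z)+e^{i\chi}H^-(z)$. The continuation formulas \cite[\S10.11]{dlmf} read
\begin{equation}\label{eqstokes}
H^+(e^{i\pi}z)=H^-(z),\qquad H^-(e^{i\pi}z)=H^+(z)+\kappa H^-(z),\qquad\kappa=2i\cos(\pi\nu).
\end{equation}
Our assumption on $\alpha$ means that the Stokes constant $\kappa$ is non-zero.

Let $U$ be the large sector $|z|\ge1$, $|\arg z|\le2\pi/3$. For $C>0$, let $\mathcal G_C$ be the space of holomorphic functions $h$ on $U$ for which there are coefficients $h_k\in\C$ and a constant $K$ with
$$
\Big|h(z)-\sum_{k<n}h_kz^{-k}\Big|\le KC^nn!\,|z|^{-n}\qquad(z\in U,\ n\ge0).
$$
We denote the least such $K$ by $\|h\|$. This makes $\mathcal G_C$ a Banach space, in which
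$$
|h_n|\le\|h\|C^nn!,\qquad\|h(\omega\,\cdot)\|\le\|h\|\ \ (\omega\ge1),\qquad\|h\tilde h\|\le3\|h\|\,\|\tilde h\|.
$$
The last inequality comes from $\sum_{k=0}^nk!(n-k)!\le3\,n!$. We shall use the following classical fact: given $r$, there is a $C$ such that
\begin{equation}\label{eqgevrey}
e^{\mp iz}(H^\pm)^{(j)}(z)\in\mathcal G_C\qquad(0\le j\le r).
\end{equation}
For $j=0$, the error bounds for Hankel's expansions \cite[\S10.17(iv)]{dlmf} give such estimates on the larger set $|z|\ge1/2$, $|\arg z|\le3\pi/4$. Cauchy's formula then yields those for the derivatives.

Let $\mathcal E$ be the space of sequences $y=(y_m^+,y_m^-)_{m\ge1}$ such that $\sum_m(|y_m^+|+|y_m^-|)e^{K\omega_m}<\infty$ for all $K$. By \eqref{eqstokes} and \eqref{eqgevrey}, the functions $H^\pm$ are $O(e^{|z|})$ as $z\to\infty$ with $\arg z$ bounded. Hence, for $y\in\mathcal E$, the series
$$
S_y(z)=\sum_{m=1}^\infty\big(y_m^+H^+(\omega_mz)+y_m^-H^-(\omega_mz)\big)
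$$
converges locally uniformly on $\LL$. We define automorphisms $T(t)$, $t\in\C$, and $N$ of $\mathcal E$ by their action on the $m$-th pair, viewed as a column vector:
$$
T(t)=\begin{pmatrix}e^{i\omega_mt}&0\\0&e^{-i\omega_mt}\end{pmatrix},\qquad N=\begin{pmatrix}0&1\\1&\kappa\end{pmatrix}.
$$
By \eqref{eqstokes} we have $S_{N^{\pm1}y}(z)=S_y(e^{\pm i\pi}z)$.

\begin{prop}\label{proptorus}
The map $y\mapsto S_y$ is injective. If $P\in\C[Y_0,\ldots,Y_r]$ and $P(S_y)=0$, then $P(S_{T(t)y})=0$ for all $t\in\C$.
\end{prop}

\begin{proof}
We expand $P(S_y)$ and group the products according to their total frequency $\Omega=\pm\omega_{m_1}\pm\cdots\pm\omega_{m_k}\in\R$. By \eqref{eqgevrey} and the properties of the norm, we obtain on $U$
\begin{equation}\label{eqgroup}
P(S_{T(t)y})=\sum_\Omega e^{i\Omega t}e^{i\Omega z}R_\Omega(z).
\end{equation}
Here the $R_\Omega\in\mathcal G_C$ do not depend on $t$, and $\sum_\Omega\|R_\Omega\|e^{K|\Omega|}<\infty$ for all $K$.

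Assume that $P(S_y)=0$. We show by induction on $n$ that the coefficients $R_{\Omega,n}$ vanish for all $\Omega$. If those of index less than $n$ vanish, then as $z\to+\infty$
$$
0=z^nP(S_y)=\sum_\Omega R_{\Omega,n}e^{i\Omega z}+O(1/z).
$$
The trigonometric series converges absolutely. Multiplying by $e^{-i\Omega z}$ and taking the mean value over $[1,X]$ as $X\to\infty$, we get $R_{\Omega,n}=0$.

It follows that $|R_\Omega(z)|\le\|R_\Omega\|\inf_n C^nn!\,|z|^{-n}$, so that $R_\Omega$ is exponentially small on $U$. Lemma~\ref{lemPL} $(a)$ gives $R_\Omega=0$, and \eqref{eqgroup} proves the second assertion. The first one is obtained by taking $P=Y_0$, for which $R_{\pm\omega_m}=y_m^\pm e^{\mp i\omega_mz}H^\pm(\omega_mz)$.
\end{proof}

\subsection{Proof of Theorem \ref{thdir}}

We have $a_n=\frac1{n!}\sum_mc_m(-\lambda_m)^n$. For fixed $z$, the numbers $z^n/\Gamma(n+\alpha)$ are $O(\delta^n)$, which allows us to exchange the summations in $E_\alpha$. We get
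$$
z^{\nu+1/2}E_\alpha(z^2/4)=2^\nu\sum_{m=1}^\infty c_m\omega_m^{-\nu-1/2}\sqrt{\omega_mz}\,J_\nu(\omega_mz)=S_y(z),
$$
where $y_m^\pm=(2\pi)^{-1/2}2^\nu e^{\mp i\chi}c_m\omega_m^{-\nu-1/2}\ne0$. Since $\lambda_m=\omega_m^2$, Eq.~\eqref{eqdir} implies $y\in\mathcal E$.

Assume that $E_\alpha$ is D-algebraic. Then $P(S_y)=0$ for some non-zero $P\in\C[Y_0,\ldots,Y_r]$. After multiplying $P$ by $P(Y_0,-Y_1,Y_2,\ldots)$, we may suppose that $P$ is invariant under $Y_j\mapsto(-1)^jY_j$. The set $Z$ of all $\tilde y\in\mathcal E$ such that $P(S_{\tilde y})=0$ is then stable under $N^{\pm1}$. It is stable under every $T(t)$ by Proposition~\ref{proptorus}, hence also under
$$
G_s(t)=T(s)\,N\,T(t)\,N^{-1}\,T(-s),\qquad s,t\in\C .
$$
Let $v(s)\in\mathcal E$ be the derivative of $G_s(t)y$ at $t=0$. From
$$
N\begin{pmatrix}1&0\\0&-1\end{pmatrix}N^{-1}=\begin{pmatrix}-1&0\\-2\kappa&1\end{pmatrix}
$$
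we deduce that
$$
v(s)_m^-=i\omega_m\big(y_m^--2\kappa\,y_m^+e^{-2i\omega_ms}\big).
$$
Since $\kappa y_m^+\ne0$ and the $\omega_m$ are distinct and positive, these functions of $s$ are linearly independent. The vectors $v(s)$ therefore span a space of infinite dimension, and we can choose $s_0,\ldots,s_r$ such that $v(s_0),\ldots,v(s_r)$ are linearly independent.

Now $\Phi(t)=G_{s_0}(t_0)\cdots G_{s_r}(t_r)y$ belongs to $Z$ for every $t\in\C^{r+1}$, and $S_{\Phi(t)}(z)$ is holomorphic in $(t,z)$ by the definition of $\mathcal E$. Its partial derivatives at $t=0$ are the $r+1$ functions $S_{v(s_j)}$, which are linearly independent by Proposition~\ref{proptorus}. This contradicts Lemma~\ref{lemdim}. The proofs of Theorems~\ref{thdir} and~\ref{thmain} are complete.

\begin{Remark}
If $A(x)=f(\tau+ix)$ for a modular form $f$ of weight $k$, then $E_k$ is, up to normalization, the Cohen--Kuznetsov series of $f$ (see \cite{zagier}). By Theorem~\ref{thdir}, this series is hypertranscendental for every $\tau$ when $f$ is holomorphic, non-constant and of integral weight.
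\end{Remark}

\section{A Pak--Yeliussizov type problem for half-integers}\label{sechalf}

For $\alpha\in\frac12+\Z$ the constant $\kappa$ vanishes, and the above argument breaks down. The proof of Theorem~\ref{thhalf} shows that this is not a defect of the method. It relies on the classical fact that Jacobi's theta function solves the heat equation.

\subsection{Construction of the sequence}

Let $p\in\Q[[u]]$ be the solution of $p''=6p^2-2$ with $p(0)=p'(0)=0$. Define $\phi\in\Q[[u]]$ by $(\log\phi)''=-p$, $\phi(0)=1$ and $\phi'(0)=0$. This series is D-algebraic. Since $p(iu)=-p(u)$, it is a series in $u^4$, and we write
$$
\phi(u)=\sum_{n=0}^\infty b_n\frac{u^{2n}}{(2n)!}=1+2\,\frac{u^4}{4!}-4\,\frac{u^8}{8!}+408\,\frac{u^{12}}{12!}+\cdots .
$$
We set $a_n=b_n/n!\in\Q$, so that $A(x)=1+x^2-\frac16x^4+\frac{17}{30}x^6+\cdots$. Up to scaling, these are the coefficients studied by Romik \cite{romik}.

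Let $L>0$ be such that the lattice $L\,\Z[i]$ has invariants $g_2=4$ and $g_3=0$. Its Weierstrass function satisfies $\wp''=6\wp^2-2$ and has a double zero at $L(1+i)/2$. Hence $p(u)=\wp(u+L(1+i)/2)$. Let
$$
\vartheta(v,\tau)=\sum_{m\in\Z}e^{i\pi m^2\tau}\cos(2\pi mv),\qquad\operatorname{Im}\tau>0 .
$$
The elliptic functions $p(u)$ and $-\frac{d^2}{du^2}\log\vartheta(u/L,i)$ have the same polar parts, so they differ by a constant. As $\phi$ and $\vartheta(\cdot,i)$ are even and real on $\R$, there is a $\gamma\in\R$ such that
\begin{equation}\label{eqphi}
\phi(u)=e^{-\gamma u^2/4}\,\frac{\vartheta(u/L,i)}{\vartheta(0,i)} .
\end{equation}
In particular $\phi$ is entire, of order $2$ and finite type.

\subsection{Proof of Theorem \ref{thhalf}}

Since $\Gamma(n+\frac12)=\sqrt\pi\,(2n)!/(4^nn!)$, we have
$$
E_{1/2}(z)=\frac{\phi(2\sqrt z)}{\sqrt\pi},
$$
which is D-algebraic. The identity $(z^\alpha E_{\alpha+1})'=z^{\alpha-1}E_\alpha$ extends this to every $\alpha\in\frac12+\Z$.

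For $x>0$, the moment of order $2n$ of the measure $(4\pi x)^{-1/2}e^{-u^2/4x}\,du$ on $\R$ is $(2n)!\,x^n/n!$. If $x$ is small, the growth of $\phi$ allows us to integrate its Taylor series term by term. We can also integrate term by term the Fourier series in \eqref{eqphi}. This gives
$$
A(x)=\frac1{\sqrt{4\pi x}}\int_\R\phi(u)e^{-u^2/4x}\,du=\frac{(1+\gamma x)^{-1/2}}{\vartheta(0,i)}\ \vartheta\Big(0,\ i+\frac{4i\pi x}{L^2(1+\gamma x)}\Big).
$$
Jacobi \cite{jacobi} proved that $\tau\mapsto\vartheta(0,\tau)$ satisfies an algebraic differential equation of order~3. Hence $A$ is D-algebraic. If $A$ were D-finite, so would be $\vartheta(0,\tau)$, since D-finiteness is preserved by homographies and by algebraic factors. But the real axis is a natural boundary for $\vartheta(0,\tau)$. This proves Theorem~\ref{thhalf}.

\begin{Remark}
The Dirichlet series $A(x)=\sum_{m\in\Z}e^{-\pi m^2}e^{-m^2x}$ is D-algebraic and not D-finite, and for it $\sqrt\pi\,E_{1/2}(z)=\vartheta(\sqrt z/\pi,i)$. Together with Theorem~\ref{thdir}, this shows that its transform $E_\alpha$ is D-algebraic if and only if $\alpha\in\frac12+\Z$. The restriction on $\alpha$ in Theorem~\ref{thdir} is therefore optimal.
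\end{Remark}

\medskip

\noindent Keywords: Hypertranscendence, Borel--Laplace transform, Stokes phenomenon, theta functions.

\medskip

\noindent MSC 2020: 34M15 (Primary); 05A15, 34M40, 11F27 (Secondary).

\end{document}
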